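\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Qgf}{{\sf Q}}
\newcommand{\Rgf}{{\sf R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator*{\Res}{Res}

\title{A short solution of the six-vertex model on planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elvey Price and Zinn-Justin, building on work of Kostov, expressed the
generating function of the six-vertex model on planar maps in terms of a
Jacobi theta function. We give a short proof of their formula. Removing the
root edge gives one quadratic recurrence. We solve it using two copies of
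Kronecker's series $\sum_n u^n/(1-\lambda q^n)$: the recurrence then comes
down to the fact that replacing $u$ by $qu$ does not change a constant term.
The only tools are partial fractions and residues of rational functions.
Theta functions appear at the very end, as a way of writing the answer.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{quartic Eulerian orientation} is a planar map with directed edges in
which every vertex has two incoming and two outgoing half-edges. It is rooted
by marking one edge. A vertex is \emph{alternating} if its half-edges read in,
out, in, out in cyclic order. We study the series
$\Qgf(t,\gamma)=(2+2\gamma)t+\cdots$ counting rooted quartic Eulerian
orientations, with weight $t$ for each vertex and an extra weight $\gamma$ for
each alternating vertex. This is the partition function of the six-vertex
model on random planar maps. Let
\begin{equation}\label{eq:theta}
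\vt(z)\equiv\vt(z,q)=2\sum_{n\ge0}(-1)^n q^{(2n+1)^2/8}\sin\big((2n+1)z\big)
\end{equation}
be the first Jacobi theta function, and let primes on $\vt$ denote derivatives
in $z$. Our purpose is to give a short proof of the following result.

\begin{Theorem}[Elvey Price and Zinn-Justin {\cite[Theorem 1.1]{EZ}}]
\label{thm:main}
Let $\gamma=-2\cos(2\alpha)$. Define the formal power series
$q=t+(6\gamma+6)t^2+\cdots$ by
\begin{equation}\label{eq:t}
t=\frac{\cos\alpha}{64\sin^3\alpha}
\left(\frac{\vt''(\alpha)}{\vt'(\alpha)}
-\frac{\vt(\alpha)\vt'''(\alpha)}{\vt'(\alpha)^2}\right),
\end{equation}
and set
\begin{equation}\label{eq:R}
\Rgf(t,\gamma)=\frac{\cos^2\alpha}{96\sin^4\alpha}\,
\frac{\vt(\alpha)^2}{\vt'(\alpha)^2}
\left(\frac{\vt'''(0)}{\vt'(0)}-\frac{\vt'''(\alpha)}{\vt'(\alpha)}\right).
\end{equation}
Then
\[
\Qgf(t,\gamma)=\frac{t-(\gamma+2)t^2-\Rgf(t,\gamma)}{(\gamma+2)t^2}.
\]
\end{Theorem}

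The coefficients of all these series turn out to be polynomials in $\gamma$,
which gives the formulae their meaning at $\gamma=\pm2$. We first prove a
version of the theorem in which this is visible. Define polynomials $U_m$ in
$\gamma$ by $U_0=0$, $U_1=1$ and $U_{m+1}=-\gamma U_m-U_{m-1}$, so that
$U_m=\sin(2m\alpha)/\sin(2\alpha)$. Put
\[
S_0=\sum_{m,n\ge1}U_m\,q^{mn},\qquad
S_1=\sum_{m,n\ge1}mn\,U_m\,q^{mn},\qquad
S_2=\sum_{m,n\ge1}n^2\,U_m\,q^{mn},
\]
and
\[
\phi=\frac1{1+2(\gamma+2)S_0}.
\]

\begin{Theorem}\label{thm:lambert}
If $t=\phi^2S_1$, then
$\;t-(\gamma+2)\,t^2\big(1+\Qgf(t,\gamma)\big)=\phi^3S_2\;$
in $\ZZ[\gamma][[q]]$.
\end{Theorem}

The model was studied through matrix integrals by Zinn-Justin \cite{ZJ} and by
Kostov \cite{Kostov}, who found an elliptic parametrisation of its solution.
Bousquet-M\'elou and Elvey Price \cite{BE20} solved the cases $\gamma=0$ and
$\gamma=1$ rigorously, and a bijection with trees is now known for $\gamma=1$
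\cite{ADS}. For general $\gamma$ we know of two proofs. The original one
\cite{EZ} starts from a system with two catalytic variables. It corrects
Kostov's solution, which rests on a one-cut assumption and a conformal
uniformisation, and then verifies it by studying three contour integrals and
their jumps across a cut. The second proof, by Bousquet-M\'elou and Elvey
Price \cite{BE25}, stays within formal power series. It sets up a system with
two catalytic variables for several families of labelled maps, reduces it to a
characterisation by a series $\mathcal M$ with $\mathcal M(\mathcal M(x))=x$,
and then solves for $\mathcal M$. That approach involves no guessing and can
also record clockwise faces when $\gamma\in\{0,1\}$. Ours has neither feature,
and aims only at brevity.

We use a single family of maps and a single recurrence. To solve it we write
down two explicit series $X(u)$ and $Y(u)$, exchanged by inverting a
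parameter, and take the partial fraction decomposition of $Y$ as a function of
$X$. The Laurent coefficients of $X$ and $Y$ are geometric series. Because of
this, one constant term identity (Lemma~\ref{lem:key}) replaces all the
analysis of cuts, and the normalisation \eqref{eq:t}, an elliptic integral in
\cite{Kostov,EZ}, is read off from a product of two Laurent series.

Several ingredients are borrowed. The splitting of quartic vertices comes from
\cite{ZJ,Kostov,EZ}. Removing a whole cycle at once is in the spirit of the
nested loop approach of Borot, Bouttier and Guitter \cite{BBG}, and the
resulting recurrence also follows from the two equations of
\cite[Section 2]{EZ}. Up to an affine map, $X$ is Kostov's theta quotient, and
the product of the two Kronecker series is essentially his Weierstrass
function. Expressing Tutte's equation as the regularity of symmetric functions
of two branches is familiar from the theory of loop equations \cite{BEO}. That
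this model can be solved with formal series alone was shown in \cite{BE25}.
The expression of $t$ as a derivative of $\vt(\alpha)/\vt'(\alpha)$ appears in
\cite[Section 4.2]{DHKS} and \cite[Section 5]{EZ}. None of the results of
these papers is assumed below.

The article is organised as follows. Section~\ref{sec:rec} establishes the
recurrence. Section~\ref{sec:sol} solves it and proves
Theorem~\ref{thm:lambert}. In Section~\ref{sec:theta} we identify $\phi^2S_1$
and $\phi^3S_2$ with \eqref{eq:t} and \eqref{eq:R}, which gives
Theorem~\ref{thm:main}.

\section{A functional equation for $\Qgf(t,\gamma)$}\label{sec:rec}

Each coefficient of the identity in Theorem~\ref{thm:lambert} is a polynomial
in $\gamma$, so we may assume that $\gamma$ is a complex number other than
$\pm2$. We write
\[
\gamma=\om^2+\om^{-2},\qquad \delta=\om^2-\om^{-2}\neq0 ,
\]
and note that $\gamma+2=(\om+\om^{-1})^2$.

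Following \cite{EZ}, a \emph{W-map} is a planar map with a marked corner at a
root vertex, in which some edges are directed, subject to two rules. All edges
at the root vertex are undirected. Every other vertex, called \emph{cubic},
has exactly three half-edges: one incoming, one outgoing and one undirected.
The directed edges therefore form disjoint simple cycles. A cubic vertex has
weight $\om$ if its undirected half-edge lies to the left of its cycle, and
$\om^{-1}$ otherwise. Each \emph{face} has weight $t$.

Let $w_k$ be the total weight of W-maps whose root vertex has degree $k$. By
Euler's formula, such a map with $n$ cubic vertices has $1+(n+k)/2$ faces. So
$w_k$ is a well defined power series in $t$, of order at least $1+k/2$. The
map with no edge gives $w_0=t$.

\begin{Lemma}\label{lem:w1}
We have $w_1=(\om+\om^{-1})\,t^2\big(1+\Qgf(t,\gamma)\big)$.
\end{Lemma}

\begin{proof}
In a map counted by $w_1$, the root vertex is joined to a cubic vertex $v$,
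from either side of the cycle through $v$. This choice gives the factor
$\om+\om^{-1}$. Delete the root vertex and its edge. If $v$ is the only cubic
vertex, a directed loop remains, and it contributes $t^2$. Otherwise, erase
$v$ by merging its two directed edges into one marked edge, and contract all
undirected edges. The result is a rooted quartic Eulerian orientation with the
same number of faces, namely $n+2$ if it has $n$ vertices.

To undo the contraction, we must separate the half-edges at each quartic vertex
into two pairs of neighbours, each pair having one incoming and one outgoing
half-edge, and join the two pairs by an undirected edge. At a non-alternating
vertex there is one way to do so. The new edge is then to the left of one
directed path and to the right of the other, so the weight is $1$. At an
alternating vertex there are two ways. The new edge is to the left of both
paths in one and to the right of both in the other, so the total weight is
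$\om^2+\om^{-2}=\gamma$.
\end{proof}

\begin{Lemma}\label{lem:rec}
For every $k\ge0$,
\begin{equation}\label{eq:rec}
w_{k+1}=\sum_{i+j=k-1}w_iw_j+\sum_{i,j\ge0}c_{ij}\,w_{k+i}\,w_j,
\qquad
c_{ij}=\binom{i+j}{i}\big(\om^{i+1-j}+\om^{j-i-1}\big).
\end{equation}
\end{Lemma}

\begin{proof}
Take a W-map of root degree $k+1$, and let $e$ be the edge following the
marked corner counterclockwise. If $e$ is a loop, its two sides carry two
arbitrary W-maps whose root degrees add up to $k-1$. This gives the first sum.

Otherwise $e$ ends on a directed cycle $C$. Call \emph{outside} the side of
$C$ containing the root vertex. Suppose that, apart from the end of $e$, there
are $i$ undirected half-edges leaving $C$ on the outside and $j$ on the
inside. Shrinking $e$, $C$ and the inside into the root vertex gives a W-map
of root degree $k+i$, in which the $i$ half-edges take the place of $e$.
Shrinking instead $C$ and the outside to a point gives a W-map of root degree
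$j$, which we mark at the corner where $e$ met $C$. Each face, and each cubic
vertex not on $C$, survives in exactly one of these two maps.

Conversely, given $i$ and $j$, any two such maps arise in this way. The
original map is determined by them, by the way the $i$ outer and $j$ inner
half-edges are interleaved along $C$ starting from $e$, and by the direction
of $C$. There are $\binom{i+j}{i}$ interleavings, and the two directions give
the vertices of $C$ the weights $\om^{i+1-j}$ and $\om^{j-i-1}$.
\end{proof}

We now restate \eqref{eq:rec} in the form that we shall check. For a power
series in $t$ or $q$ whose coefficients are rational functions of another
variable, expansions at a point, residues and partial fractions are always
taken coefficient by coefficient. The series is \emph{regular} at a point if
none of its coefficients has a pole there. We introduce the mutually inverse
affine maps
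\[
\sigma(x)=\om-\om^2x,\qquad \bs(x)=\om^{-1}-\om^{-2}x .
\]

\begin{Lemma}\label{lem:char}
Let $W(x)=\sum_{k\ge0}\tilde w_k\,x^{-k-1}$ belong to $t\,\CC[x^{-1}][[t]]$.
Suppose that $\tilde w_0=t$ and that
\begin{equation}\label{eq:square}
\Big(x-2W(x)-\om^2W(\sigma(x))-\om^{-2}W(\bs(x))\Big)^2
\end{equation}
is regular at $x=0$. Then $\tilde w_k=w_k$ for all $k$.
\end{Lemma}

\begin{proof}
The series $V=x-\om^2W(\sigma(x))-\om^{-2}W(\bs(x))$ is regular at $0$, where
the binomial theorem gives $V=x-\sum_{i,j\ge0}c_{ij}\,\tilde w_j\,x^i$. Since
\eqref{eq:square} equals $V^2+4(W^2-VW)$, the coefficient of $x^{-k-1}$ in
$W^2-VW$ vanishes for all $k\ge0$. This says precisely that the $\tilde w_k$
satisfy \eqref{eq:rec}. The right hand side of \eqref{eq:rec} is quadratic in
series divisible by $t$. Hence if $\tilde w_k\equiv w_k$ modulo $t^N$ for all
$k$, the same holds modulo $t^{N+1}$, and we conclude by induction on $N$.
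\end{proof}

\section{Proof of Theorem~\ref{thm:lambert}}\label{sec:sol}

Put $\lambda=-\om^2$ and $p=1/(\om+\om^{-1})$. Then
\[
\lambda^m-\lambda^{-m}=-\delta\,U_m,\qquad
\sigma(p+\xi)=p+\lambda\xi,\qquad \bs(p+\xi)=p+\lambda^{-1}\xi .
\]
Our building block is Kronecker's series
\begin{equation}\label{eq:K}
K_\lambda(u)=\frac1{1-\lambda}+\frac{u}{1-u}
+\sum_{m,n\ge1}q^{mn}\big(\lambda^mu^n-\lambda^{-m}u^{-n}\big),
\end{equation}
viewed as a power series in $q$. Summing over $m$ shows that its expansions are
\begin{equation}\label{eq:exp}
\sum_{n\in\ZZ}\frac{u^n}{1-\lambda q^n}\quad\text{at }u=0,
\qquad\qquad
\lambda\sum_{n\in\ZZ}\frac{q^nu^n}{1-\lambda q^n}\quad\text{at }u=\infty .
\end{equation}
Indeed, the two expansions of $u/(1-u)$ differ by $\sum_{n\in\ZZ}u^n$. We define
\[
X=p-\om\,\phi\,K_\lambda(u),\qquad Y=p-\om^{-1}\phi\,K_{1/\lambda}(u).
\]
Modulo $q$ we have $X\equiv X_0$ and $Y\equiv\om^{-2}X_0$, where
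$X_0=\om u/(u-1)$.

The first lemma says that $X$ can be used as a coordinate in place of $u$. Let
$\mathcal A$ be the ring of power series in $q$ whose coefficients are rational
in $u$ with no poles outside $\{0,\infty,1\}$. Define $\mathcal B$ in the same
way, with the variable $x$ and the points $\{0,\om,\infty\}$. Note that
$X,Y\in\mathcal A$.

\begin{Lemma}\label{lem:change}
There is a series $\Phi\in\mathcal B$ with $Y=\Phi(X)$, and
$\Phi\equiv\om^{-2}x$ modulo $q$. For every $G\in\mathcal B$, the residues of
$G(X)\,dX$ at $u=0,\infty,1$ equal the residues of $G(x)\,dx$ at
$x=0,\om,\infty$, respectively.
\end{Lemma}

\begin{proof}
The M\"obius map $X_0$ sends $0,\infty,1$ to $0,\om,\infty$. So
$G\mapsto G(X_0)$ is a bijection from $\mathcal B$ to $\mathcal A$, and the
claim about residues holds with $X_0$ in place of $X$. Write $X=X_0+E$ with
$E\in q\mathcal A$. Then $G(X)=\sum_{n\ge0}G^{(n)}(X_0)E^n/n!$ lies in
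$\mathcal A$ and is congruent to $G(X_0)$ modulo $q$, so $Y=\Phi(X)$ can be
solved order by order in $q$. Finally,
\[
G(X)\,dX-G(X_0)\,dX_0=d\sum_{n\ge1}G^{(n-1)}(X_0)\frac{E^n}{n!}
\]
is exact, and so has no residues.
\end{proof}

The next lemma is the heart of the proof.

\begin{Lemma}\label{lem:key}
Let $\Psi(x)=\sigma(\Phi(\sigma(x)))$. For every $j\ge1$, the series
$\Phi^j+\Psi^j$ is regular at $x=0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:exp}, the expansions of $\bs(X)$ and $\sigma(Y)$ at $u=\infty$ are
obtained from those of $X$ and $Y$ at $u=0$ by replacing each $u^n$ with
$q^nu^n$. This replacement commutes with $u\,d/du$. It also preserves the
constant term in $u$ of a product, since $q^{n_1}\cdots q^{n_r}=1$ whenever
$n_1+\cdots+n_r=0$. (The sums involved converge $q$-adically, because the
coefficient of $u^{-n}$ in each expansion at $0$ is divisible by $q^n$ for
$n>0$.) The residue of $f\,du/u$ is the constant term of the expansion of $f$
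at $u=0$, and minus the constant term at $u=\infty$. Hence, for all $k\ge0$,
\[
\Res_{u=0}X^k\,Y^j\,dX=-\Res_{u=\infty}\bs(X)^k\,\sigma(Y)^j\,d\bs(X).
\]
By Lemma~\ref{lem:change}, followed by the substitution $x\mapsto\sigma(x)$,
this reads
\[
\Res_{x=0}x^k\,\Phi^j\,dx
=-\Res_{x=\om}\bs(x)^k\,\sigma(\Phi(x))^j\,d\bs(x)
=-\Res_{x=0}x^k\,\Psi^j\,dx .
\]
So every negative power of $x$ has coefficient zero in $\Phi^j+\Psi^j$.
\end{proof}

It remains to compute a few coefficients of $\Phi$.

\begin{Lemma}\label{lem:coeffs}
We have $\Res_{x=0}\Phi\,dx=\delta\,\phi^2S_1$, and the expansion of $\Phi$ at
$x=\infty$ is
\begin{equation}\label{eq:inf}
\Phi(x)=\om^{-2}x-\delta\,\om\,\phi^3S_2\;x^{-2}+O(x^{-3}).
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:change}, the residue is the constant term of $Y\cdot u\,dX/du$
at $u=0$. By \eqref{eq:exp} this equals
\[
\phi^2\sum_{n\ne0}\frac{n}{(1-\lambda q^n)(1-\lambda^{-1}q^{-n})}
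=-\phi^2\sum_{m,n\ge1}mn\,(\lambda^m-\lambda^{-m})\,q^{mn}
=\delta\,\phi^2S_1 .
\]
Next, we use \eqref{eq:K} and the relation
$(\om-\om^{-1})p=-\frac{1+\lambda}{1-\lambda}=\frac{\delta}{\gamma+2}$ to get
\begin{align*}
\om Y-\om^{-1}X
&=\delta\,\frac{1-\phi}{\gamma+2}-\delta\phi\sum_{m,n\ge1}U_m\,q^{mn}(u^n+u^{-n})\\
&=-\delta\phi\sum_{m,n\ge1}U_m\,q^{mn}(u^n-2+u^{-n}),
\end{align*}
where the second step is $1-\phi=2(\gamma+2)\phi S_0$. (This is the reason for
the choice of $\phi$.) Thus, at $u=1$,
\[
Y-\om^{-2}X=-\delta\om^{-1}\phi S_2\,(u-1)^2+O\big((u-1)^3\big),
\qquad X=\frac{\om\phi}{u-1}+O(1).
\]
By Lemma~\ref{lem:change}, for $k\in\ZZ$ the coefficient of $x^{-k-1}$ in the
expansion of $\Phi-\om^{-2}x$ at infinity is
$-\Res_{u=1}X^k(Y-\om^{-2}X)\,dX$. This vanishes for $k\le0$, and equals
$-\delta\om\phi^3S_2$ for $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambert}]
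Set $t=\phi^2S_1=q+O(q^2)$, so that power series in $q$ and in $t$ are the same
thing. By \eqref{eq:inf}, the partial fraction decomposition of $\Phi$ has the
form
\[
\Phi(x)=\om^{-2}x+\delta\,W(x)+\delta\,W_1(x),
\]
where $\delta W$ and $\delta W_1$ are the polar parts at $0$ and at $\om$. It
follows that
\[
\Psi(x)=\om^2x-\delta\om^2\,W(\sigma(x))-\delta\om^2\,W_1(\sigma(x)),
\]
and the last term is the polar part of $\Psi$ at $0$. Lemma~\ref{lem:key} with
$j=1$ therefore gives $\om^2W_1(\sigma(x))=W(x)$, that is,
$W_1(x)=\om^{-2}W(\bs(x))$. Consequently
\[
\Psi-\Phi=\delta\Big(x-2W(x)-\om^2W(\sigma(x))-\om^{-2}W(\bs(x))\Big).
\]
The square $(\Psi-\Phi)^2=2(\Phi^2+\Psi^2)-(\Phi+\Psi)^2$ is regular at $0$ by
Lemma~\ref{lem:key}. Moreover, $W$ is divisible by $t$ by
Lemma~\ref{lem:change}, and its residue at $0$ is $t$ by
Lemma~\ref{lem:coeffs}. So Lemma~\ref{lem:char} applies, and
$W(x)=\sum_kw_kx^{-k-1}$.

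Since $\bs(x)=-\om^{-2}(x-\om)$, we now have, at $x=\infty$,
\begin{align*}
W(x)+W_1(x)&=w_0\Big(\frac1x-\frac1{x-\om}\Big)
+w_1\Big(\frac1{x^2}+\frac{\om^2}{(x-\om)^2}\Big)+O(x^{-3})\\
&=-\om\big(w_0-(\om+\om^{-1})w_1\big)\,x^{-2}+O(x^{-3}).
\end{align*}
Comparing with \eqref{eq:inf} gives $\phi^3S_2=w_0-(\om+\om^{-1})w_1$. By
Lemma~\ref{lem:w1}, this is $t-(\gamma+2)t^2(1+\Qgf(t,\gamma))$.
\end{proof}

Note that the argument determines every $w_k$, as
$w_k=\delta^{-1}\Res_{u=0}X^k\,Y\,dX$.

\section{The solution in terms of theta functions}\label{sec:theta}

Let $\sin(2\alpha)\ne0$ and $\lambda=e^{2i\alpha}$, so that
$\gamma=-2\cos(2\alpha)$ and $\gamma+2=4\sin^2\alpha$. We use the standard facts
\cite[Chapter 21]{WW} that, for $q=e^{2\pi i\tau}$ with $|q|<1$, the function
$\vt$ is odd and entire, its zeros are simple and form the lattice
$\pi\ZZ+\pi\tau\ZZ$, and
\[
\vt(z+\pi)=-\vt(z),\qquad \vt(z+\pi\tau)=-e^{-i\pi\tau-2iz}\,\vt(z).
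\]
The following identity is due to Kronecker (see for instance
\cite[Section 3]{Zagier}). We include its classical proof.

\begin{Lemma}\label{lem:kron}
For $q$ and $z$ small and nonzero,
\begin{equation}\label{eq:kron}
\frac{\vt'(0)\,\vt(z+\alpha)}{\vt(z)\,\vt(\alpha)}
=\cot z+\cot\alpha+4\sum_{m,n\ge1}q^{mn}\sin(2m\alpha+2nz).
\end{equation}
\end{Lemma}

\begin{proof}
Let $u=e^{2iz}$. The right hand side is $-2iK_\lambda(u)$. Write the left hand
side as $-2iF(u)$. Then $F(u)=\lambda F(qu)$, and the only pole of $F$ in
$|q|<|u|<|q|^{-1}$ is a simple pole at $u=1$ with residue $-1$. If
$\sum a_nu^n$ is the Laurent series of $F$ in $|q|<|u|<1$, then its Laurent
series in $1<|u|<|q|^{-1}$ is both $\sum(a_n-1)u^n$ and
$\sum\lambda q^na_nu^n$. Hence $a_n=1/(1-\lambda q^n)$, and $F=K_\lambda$ by
\eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:lambert}, it suffices to show that $\phi^2S_1$ and
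$\phi^3S_2$ are the right hand sides of \eqref{eq:t} and \eqref{eq:R}.
The coefficients of $z^0$ and $z^2$ in \eqref{eq:kron} give
\begin{gather*}
\frac{\vt'(\alpha)}{\vt(\alpha)}=\cot\alpha+4\sin(2\alpha)\,S_0
=\frac{\cot\alpha}{\phi},\\
\frac{\vt'(\alpha)}{6\,\vt(\alpha)}
\left(\frac{\vt'''(\alpha)}{\vt'(\alpha)}-\frac{\vt'''(0)}{\vt'(0)}\right)
=-8\sin(2\alpha)\,S_2 .
\end{gather*}
Thus $\phi=\cot\alpha\;\vt(\alpha)/\vt'(\alpha)$, and multiplying the second
identity by $-\phi^3/(8\sin2\alpha)$ shows that $\phi^3S_2$ is the right hand
side of \eqref{eq:R}. Next, $S_1=q\,\partial_qS_0$, so
\[
\phi^2S_1=-\frac{q\,\partial_q\phi}{2(\gamma+2)}
=-\frac{\cos\alpha}{8\sin^3\alpha}\;q\,\partial_q\frac{\vt(\alpha)}{\vt'(\alpha)} .
\]
The heat equation $q\,\partial_q\vt=-\vt''/8$, which is immediate from
\eqref{eq:theta}, turns this into the right hand side of \eqref{eq:t}.
\end{proof}

\begin{thebibliography}{99}

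\bibitem{ADS}
M.~Albenque, E.~Duchi and J.~Schabanel,
\emph{A tree bijection for Eulerian orientations on quartic maps},
arXiv:2607.22208 (2026).

\bibitem{BBG}
G.~Borot, J.~Bouttier and E.~Guitter,
\emph{A recursive approach to the $O(n)$ model on random maps via nested loops},
J. Phys. A \textbf{45} (2012), 045002.

\bibitem{BEO}
G.~Borot, B.~Eynard and N.~Orantin,
\emph{Abstract loop equations, topological recursion and new applications},
Commun. Number Theory Phys. \textbf{9} (2015), 51--187.

\bibitem{BE20}
M.~Bousquet-M\'elou and A.~Elvey Price,
\emph{The generating function of planar Eulerian orientations},
J. Combin. Theory Ser. A \textbf{172} (2020), 105183.

\bibitem{BE25}
M.~Bousquet-M\'elou and A.~Elvey Price,
\emph{Refined enumeration of planar Eulerian orientations},
arXiv:2503.15046 (2025).

\bibitem{DHKS}
N.~Dorey, T.~J.~Hollowood, S.~P.~Kumar and A.~Sinkovics,
\emph{Exact superpotentials from matrix models},
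arXiv:hep-th/0209089 (2002).

\bibitem{EZ}
A.~Elvey Price and P.~Zinn-Justin,
\emph{The six-vertex model on random planar maps revisited},
arXiv:2007.07928 (2020).

\bibitem{Kostov}
I.~K.~Kostov,
\emph{Exact solution of the six-vertex model on a random lattice},
Nuclear Phys. B \textbf{575} (2000), 513--534.

\bibitem{WW}
E.~T.~Whittaker and G.~N.~Watson,
\emph{A course of modern analysis}, 4th ed.,
Cambridge University Press, 1927.

\bibitem{Zagier}
D.~Zagier,
\emph{Periods of modular forms and Jacobi theta functions},
Invent. Math. \textbf{104} (1991), 449--465.

\bibitem{ZJ}
P.~Zinn-Justin,
\emph{The six-vertex model on random lattices},
Europhys. Lett. \textbf{50} (2000), 15--21.

\end{thebibliography}

\end{document}
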